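\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\SRPC}{\mathsf{SRPC}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ex}{ex}

\title{Semirandom Planted Clique Beyond $n^{2/3}$\\ at General Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semirandom planted clique model of Charikar, Steinhardt and Valiant,
each edge leaving a planted $k$-clique is present with probability $p=1-q$.
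An adversary who has seen these edges then chooses the rest of the graph.
McKenzie, Mehta and Trevisan solved this problem at general densities for
$k\gtrsim n^{2/3}/q^{1/3}$. Later algorithms come close to $\sqrt n$ for
constant $q$, but lose their advantage once $q$ is a small negative power
of $n$.

We give a polynomial-time algorithm that list-decodes the planted clique when
\[
k\ \ge\ (nq)^{\varepsilon}\operatorname{polylog}(n)\cdot
\min\{\,n^{3/5}/q^{2/5},\ n^{1/2}/q\,\},
\]
for every $q\ge 1/n$ and every fixed $\varepsilon>0$. This beats
$n^{2/3}/q^{1/3}$ as soon as $nq$ is polylogarithmic. Stated for independent
sets in graphs of degree $\Delta=nq$, the required size drops from
$n/\Delta^{1/3}$ to nearly $n/\Delta^{2/5}$.

The proof rests on the fact that a random cut cannot be compressed. We show
that a graph with too many large eigenvalues, or with too many degenerate
neighborhoods, has many edges that can be predicted from a short
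description. The vertices whose edges are predicted can be discarded. In the
remaining graph, a constant number of clique vertices suffices to locate
the clique.
\end{abstract}

\section{Introduction}

A clique of size $k$ planted in $G(n,1/2)$~\cite{Jer92,Kuc95} can be found by a
spectral algorithm when $k\gtrsim\sqrt n$~\cite{AKS98}. In $G(n,p)$ with
$p=1-q$ close to $1$, the corresponding bound is
$k\gtrsim\sqrt{n/q}$~\cite{CO06}. After complementing, this is the problem of
finding a planted independent set in a sparse graph. Semirandom
models~\cite{BS95,FK01} ask how much randomness such results really need. We
study the model in which only the edges leaving the clique are random.

\begin{definition}[$\SRPC(n,k,p)$~\cite{CSV17}]
Fix a set $S\subseteq[n]$ of size $k$ and make it a clique. Join each pair in
$S\times([n]\setminus S)$ independently with probability $p$. A
computationally unbounded adversary sees the outcome and then chooses the
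graph induced on $[n]\setminus S$.
\end{definition}

The adversary can add about $n/k$ cliques that look exactly like $S$. The goal
is therefore to output a list of $(1+o(1))n/k$ cliques that includes $S$.

Feige and Kilian~\cite{FK01} treated cliques of linear size, with $q$ as small
as $O(\log n/n)$. Charikar, Steinhardt and Valiant~\cite{CSV17} reached
$k=\tilde O(n^{2/3})$ for $p=1/2$. McKenzie, Mehta and Trevisan~\cite{MMT20}
obtained
\begin{equation}\label{eq:mmt}
k\ \gtrsim\ n^{2/3}/q^{1/3}
\end{equation}
for general $q$. Steinhardt~\cite{Ste17} and Feige~\cite{Fei21} asked whether
one can match the fully random model instead.

For $p=1/2$ this has nearly been achieved. Buhai, Kothari and
Steurer~\cite{BKS23} reached $n^{1/2+\varepsilon}$ with sum-of-squares
certificates for bicliques. B\l asiok, Buhai, Kothari and
Steurer~\cite{BBKS24} reached $\sqrt n\log^2n$ with a greedy algorithm based on
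entrywise products of three rows of the adjacency matrix. Guruswami and
Wang~\cite{GW25} sharpened the analysis of that algorithm to $\sqrt{n\log n}$.

These methods deteriorate quickly as $q$ decreases, since each factor in a
product of rows multiplies the variance by about $1/q$. The improvement over
\eqref{eq:mmt} in~\cite{BKS23} is stated for $q\ge n^{-0.001}$. For $q\le1/2$
the bound of~\cite{BBKS24} is of order $\sqrt n\log^2 n/q^4$, which is worse than
\eqref{eq:mmt} once $q<n^{-1/22}$. To our knowledge, \eqref{eq:mmt} has remained
the best bound for smaller $q$, and in particular for independent sets in
sparse graphs.

\paragraph{This work.}
We improve the exponent in \eqref{eq:mmt} throughout this range.

\begin{theorem}[Main result]\label{thm:main}
For every fixed $0<\varepsilon<1$ there is a randomized
$n^{O(1/\varepsilon^2)}$-time algorithm with the following guarantee. Let
$q=1-p\ge 1/n$ and
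\[
k\ \ge\ (nq)^{\varepsilon}(\log n)^{C}\cdot
\min\Big\{\frac{n^{3/5}}{q^{2/5}},\ \frac{n^{1/2}}{q}\Big\},
\]
where $C$ is an absolute constant. Given $k$, $p$ and $G\sim\SRPC(n,k,p)$, the
algorithm outputs at most $(1+o(1))n/k$ cliques of size $k$. With probability
$1-o(1)$, one of them is the planted clique.
\end{theorem}

The second term in the minimum is the smaller one when $q\ge n^{-1/6}$. The
table shows the exponent of $n$ in the required clique size, ignoring
$\varepsilon$ and logarithms. A dash marks a vacuous bound.
\begin{center}
\begin{tabular}{l|cccc}
$q$ & $n^{-0.04}$ & $n^{-0.1}$ & $n^{-0.4}$ & $n^{-0.7}$\\\hline
\cite{MMT20} & $0.68$ & $0.70$ & $0.80$ & $0.90$\\
\cite{BBKS24} & $0.66$ & $0.90$ & -- & --\\
Theorem~\ref{thm:main} & $0.54$ & $0.60$ & $0.76$ & $0.88$\\
fully random model & $0.52$ & $0.55$ & $0.70$ & $0.85$
\end{tabular}
\end{center}

\paragraph{A connection to compression.}
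We take from~\cite{BBKS24} the principle that an algorithm may rely on a
property of the random cut that it cannot certify. There the property is
restricted isometry. Here it is the statement that no short description
predicts the non-edges of the cut. This is a union bound of the kind used in
Occam's razor~\cite{BEHW87} and in adaptive data analysis~\cite{DFH15}. We use
it to discard vertices, as in the filtering method of robust
statistics~\cite{DKK16}. The main work is to build short descriptions from
whatever obstructs a spectral algorithm (Lemmas~\ref{lem:regular}
and~\ref{lem:landmarks}).

\paragraph{What is not proved.}
Theorem~\ref{thm:main} does not reach the fully random bound $\sqrt{n/q}$ when
$q$ is polynomially small. It does not improve on~\cite{BBKS24,GW25} when $q$ is
constant. Like those two works, and unlike~\cite{FK01,MMT20,BKS23}, it does not
allow the adversary to delete edges leaving the clique.

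\section{Overview of the algorithm}

This section is informal and ignores logarithmic factors. We work in the
complement graph, with $0/1$ adjacency matrix $A$, where $S$ is an independent
set. Put
\[
c=n/k,\qquad m=kq,\qquad \Delta=nq=cm .
\]
A vertex outside $S$ has about $m$ neighbors in $S$. A vertex of $S$ has degree
about $\Delta$, so we may discard vertices of much larger degree. In this
notation \eqref{eq:mmt} reads $m\gg c^2$, the fully random bound is $m\gg c$,
and our bound is $m\gg\min\{c^{3/2},\sqrt n\}$.

The indicator $x$ of $S$ satisfies $Ax\approx m(\1-x)$. So $x$ lies close to the
span $W$ of $\1$ and the eigenvectors with eigenvalue at least about $m$ in
absolute value. The adversary decides what else is in $W$.

\subsection{Seeds shrink a subspace of dimension below $\Delta$}

Suppose $\dim W\ll\Delta$ and we guess a vertex $i\in S$, called a \emph{seed}.
Then $x$ vanishes on the neighborhood of $i$. If this neighborhood were
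independent of $W$, it would be an almost isotropic sample of the coordinates,
and only a few directions of $W$ could nearly vanish on it. Each seed would
then reduce the dimension by a large factor.

The difficulty is that $W$ is chosen after the neighborhoods. We do not prove
isotropy for the vertices of $S$ directly. We show instead that if \emph{many}
vertices of the graph have non-isotropic neighborhoods, then many edges can be
predicted from a short description. The edges at $S$ cannot be predicted, so we
can discard vertices while losing few from $S$. In the end few vertices have
non-isotropic neighborhoods. Either these few contain a constant fraction of
$S$, which gives a much smaller instance, or most seeds work.

Computing $\tr A^2$ gives $\dim W\lesssim n\Delta/m^2$. So this argument already
succeeds for $m\gg\sqrt n$, that is, for $k\gg\sqrt n/q$.

\subsection{Landmarks bring the dimension below $\Delta$}

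Now suppose that $A$ has more than $\Delta$ large eigenvalues. After removing few
vertices, we get unit vectors $u_v$, spread over $\Delta$ dimensions, for which
the sums $\sum_{l\sim v}u_l$ have length about $m$. Think of adjacent vertices as
having correlation $-1/c$.

To see such a correlation after a random projection we need $c^2$ coordinates
per vertex. The cut holds only $m$ random bits per vertex, so this description
is too long unless $m\gg c^2$. This is the bound \eqref{eq:mmt} again.

We use an asymmetric description. The total budget of $nm=k\Delta$ bits allows
nearly $\Delta$ coordinates for each vertex of $S$, and for each of $k$ random
\emph{landmark} vertices. Any other vertex $v$ stores only the names of its $m$
landmark neighbors. Let $s_v$ be the sum of their vectors, which has length
about $\sqrt m$. Two neighbors of $v$ have correlation $1/c^2$ on average. Hence
$\ip{u_i,s_v}\approx m/c^2$ if $i\sim v$, while
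$|\ip{u_i,s_v}|\lesssim\sqrt{m/\Delta}=c^{-1/2}$ for a typical $i$. So this
description predicts the edges as soon as $m\gg c^{3/2}$.

\section{Semirandom planted clique above $n^{1/2}/q$}\label{sec:seeds}

Throughout, $A$ is the $0/1$ adjacency matrix of the complement of $G$. The words
``edge'' and ``neighbor'' refer to $A$, and $e(I,J)$ counts the edges between
$I$ and $J$. Logarithms are natural, and $n$ is large. We fix an integer
$T\ge1$, on which the constants in $O(\cdot)$ may depend, and set
\[
m=kq,\qquad K=\max\{\log^{10}n,\ (nq)^{1/T}\},\qquad \eta=K^{-3}.
\]
Powers of $K$ serve as slack, and we have not optimized them. As usual, we treat
eigendecompositions and semidefinite programs as solved exactly.

\begin{theorem}\label{thm:first}
If $m\ge K^{100}\sqrt n$, then the conclusion of Theorem~\ref{thm:main} holds
with running time $n^{CT^2}$, for an absolute constant $C$.
\end{theorem}

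All lemmas in this section and in the appendices assume only that
\begin{equation}\label{eq:standing}
m\ \ge\ K^{100}\,n/k .
\end{equation}
The hypothesis of Theorem~\ref{thm:first} implies this, because $k\ge m\ge\sqrt n$.

The algorithm works in rounds. A round starts with a set of $N\ge K^3k$ vertices
and tries to shrink it by a factor $K$. Within a round we write
\begin{equation}\label{eq:params}
c=N/k,\qquad \Delta=qN=cm,\qquad\text{so that}\qquad
c\ge K^3,\quad m\ge K^{100}c,\quad \Delta\ge K^{100}c^2 .
\end{equation}
A set $U$ is \emph{admissible} if $|U|\le N$ and every $v\in U$ has at most
$2\Delta$ neighbors in $U$. We write $\partial v$ for the set of these neighbors,
$A_U$ for the principal submatrix on $U$, and $x_U\in\R^U$ for the indicator of
$S\cap U$. The terms \emph{filter}, \emph{frame} and \emph{irregular}, and the
spaces $W_i$, are defined below.

\begin{mdframed}
\textbf{Algorithm 1} (one round). Input: a set $U$ of size $N\ge K^3k$.
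\begin{enumerate}
\item Delete all vertices that have more than $2\Delta$ neighbors in $U$.
\item Let $W\subseteq\R^U$ be spanned by $\1$ and the eigenvectors of $A_U^2$ with
eigenvalue above $4m^2/\log n$. Let $D=\Delta/K^{30}$.
\item While $D\ge1$ and $\dim W\le D$:
\begin{enumerate}
\item Let the columns of $Y$ be an orthonormal basis of $W$, and let $y_v$ be the
rows of $Y$. Put $d=KD$. Output the set $\{v:\|y_v\|^2>d/N\}$ and delete it
from $U$.
\item While more than $N/K^3$ vertices are irregular for the $d$-frame
$u_v=\sqrt{N/d}\,y_v$, filter $U$ using Lemma~\ref{lem:regular}. Then output the
set of irregular vertices.
\item Branch over all $i\in U$. Replace $W$ by $W_i$ and $D$ by $D/K$.
\end{enumerate}
\end{enumerate}
\end{mdframed}

\subsection{Tests and filtering}

A \emph{test} on $U$ consists of a shared bit string $\sigma$ and a bit string
$\alpha_i$ for every vertex $i$. It defines a $0/1$ matrix
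$M_{iv}=\Phi(\sigma,\alpha_i,v)$, which must be supported on $U\times U$. The
decoder $\Phi$ is fixed before the graph is drawn. We use three formats of tests,
and the first two bits of $\sigma$ tell $\Phi$ which one applies. An empty
string $\alpha_i$ gives a zero row.

The \emph{price} of a test is the least integer $\pi\ge1$ such that every
$\alpha_i$ has at most $\pi$ bits and $\sigma$ has at most $k\pi$ bits. Its
\emph{excess} is $\sum_i\ex_i$, where
\[
\ex_i=\sum_v\big(A_{iv}-(1+\eta)q\big)M_{iv}.
\]
The test is \emph{violated} if its excess is at least $K^4N\pi$. This can be
checked without knowing $S$.

The next lemma is our only use of the randomness of the graph.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ over the cut, the following hold.
\begin{enumerate}
\item[(a)] Every $v\notin S$ has between $0.9m$ and $1.1m$ neighbors in $S$.
\item[(b)] For all $I\subseteq S$, $J\subseteq[n]\setminus S$ and $0<\rho\le1$,
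\[
\big|e(I,J)-q|I||J|\big|\le\rho q|I||J|+6\rho^{-1}(|I|+|J|)\log n .
\]
\item[(c)] Every test of price $\pi$ satisfies
$\sum_{i\in S}\max\{\ex_i,0\}\le10K^3k\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a sum of independent Bernoulli variables with mean $\mu$. By
Bernstein's inequality, with probability at least $1-2e^{-t}$ we have, for all
$0<\rho\le1$,
\[
|X-\mu|\le\sqrt{2\mu t}+t\le\rho\mu+2t/\rho .
\]
For (a), take $t=2\log n$. For (b), take $t=3(|I|+|J|)\log n$ and note that at
most $n^s$ pairs have $|I|+|J|=s$.

For (c), fix $\pi$. There are at most $2^{5k\pi}\le e^{4k\pi}$ choices of
$\sigma$, of $(\alpha_i)_{i\in S}$ and of a set $I\subseteq S$. For each choice,
apply the inequality to $X=\sum_{i\in I}\sum_{v\notin S}A_{iv}M_{iv}$ with
$t=5k\pi$ and $\rho=\eta$. Columns $v\in S$ contribute nonpositive terms to
$\ex_i$, so $\sum_{i\in I}\ex_i\le10k\pi/\eta$. The total failure probability is
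at most $\sum_{\pi\ge1}2e^{-k\pi}=o(1)$.
\end{proof}

From now on we assume (a)--(c). To \emph{filter} $U$ with a violated test, we
delete one vertex $i\in U$, chosen with probability proportional to
$\max\{\ex_i,0\}$.

\begin{lemma}\label{lem:filter}
Suppose that a set of at most $N$ vertices is filtered repeatedly, with
adaptively chosen violated tests. With probability $1-o(1)$, at most
$k/\sqrt K$ vertices of $S$ are deleted.
\end{lemma}

\begin{proof}
By (c), each deleted vertex lies in $S$ with conditional probability at most
$10k/(KN)$. There are at most $N$ deletions. Now apply Markov's inequality.
\end{proof}

Our tests are built with the help of two elementary facts.

\begin{fact}[Sketches]\label{fact:sketch}
Let $(u_v)_{v\in U}$ be vectors of norm at most $1$, let $(L_v)_{v\in U}$ be subsets
of $U$, and let $1/n\le\zeta\le1$. Put $s_v=\sum_{l\in L_v}u_l$. In randomized
polynomial time we can compute vectors $\tilde u_v$, each written with
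$O(\zeta^{-2}\log^2n)$ bits, such that for all $i,v\in U$,
\[
|\ip{\tilde u_i,\tilde u_v}-\ip{u_i,u_v}|\le\zeta,\qquad
\Big|\sum_{l\in L_v}\ip{\tilde u_i,\tilde u_l}-\ip{u_i,s_v}\Big|
\le\zeta\max\{1,\|s_v\|\}.
\]
\end{fact}

\begin{proof}
Apply a linear Johnson--Lindenstrauss map~\cite{JL84} into
$O(\zeta^{-2}\log n)$ dimensions. It preserves each inner product among the $u_v$
and $s_v$ up to $\zeta/2$ times the product of the two norms. Then round the
coordinates to multiples of $n^{-10}$.
\end{proof}

\begin{fact}\label{fact:dyadic}
Suppose that at most $n$ real numbers have sum at least $a>0$. Then for some
power of two $g$, at least $g$ of them are at least $a/(Kg)$.
\end{fact}

\begin{proof}
Otherwise the $j$-th largest number is below $2a/(Kj)$ for every $j$, and the sum
is below $a$.
\end{proof}

When we say that we can \emph{find} a violated test, we mean by a polynomial-time
procedure that succeeds with constant probability. Since violation can be
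checked, repetition reduces the failure probability to $2^{-n}$, which we ignore.

\subsection{Most neighborhoods are isotropic}

Let $U$ be admissible. A \emph{$d$-frame} on $U$ is a family of vectors
$(u_v)_{v\in U}$ such that
\[
\|u_v\|\le1\qquad\text{and}\qquad
\Sigma:=\sum_{v\in U}u_vu_v^\top\preceq (N/d)\,I .
\]
Its restriction to a subset of $U$ is again a $d$-frame. Put
$\Gamma_v=\sum_{l\in\partial v}u_lu_l^\top$, and note that
$q\ip{\Gamma_v,\Sigma}\le2\Delta^2/d$. We call $v$ \emph{regular} if
\begin{equation}\label{eq:regular}
\|\Gamma_v\|_F^2\ \le\ q\ip{\Gamma_v,\Sigma}+20\eta\Delta^2/d+K^{26}\Delta ,
\end{equation}
and \emph{irregular} otherwise.

\begin{lemma}\label{lem:regular}
Given an admissible set and a $d$-frame with more than $N/K^3$ irregular
vertices, we can find a violated test.
\end{lemma}

\begin{proof}
We have $\|\Gamma_v\|_F^2=\sum_{l,i\in\partial v}\ip{u_l,u_i}^2$. We count the pairs
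in this sum at each level of correlation. Let $\tau_j=(1+\eta)^{-j}$ for
$0\le j\le j^*$, where $j^*=O(K^3\log n)$ is the first index with
$\tau_{j^*}^2\le1/\Delta$.

Fix a level $\tau=\tau_j$ and sketches of accuracy $\eta\tau$. Each sketch has
$O(K^6\tau^{-2}\log^2n)$ bits. For $l\in U$ define the following subsets of $U$:
\begin{gather*}
C_l=\{i:|\ip{u_i,u_l}|\ge\tau\},\qquad
\tilde C_l=\{i:|\ip{\tilde u_i,\tilde u_l}|\ge(1-\eta)\tau\},\\
C_l^+=\{i:|\ip{u_i,u_l}|\ge(1-2\eta)\tau\}.
\end{gather*}
Then $C_l\subseteq\tilde C_l\subseteq C_l^+$. Let $\mu_l=q|C_l^+|$. Since
$\sum_i\ip{u_i,u_l}^2\le N/d$,
\begin{equation}\label{eq:mu}
(1+2\eta)\mu_l\le 2\Delta/(d\tau^2).
\end{equation}
For $l\in\partial v$ put $n_{vl}=|\partial v\cap C_l|$. Call $l$ \emph{crowded} for
$v$ if $n_{vl}\ge\max\{(1+2\eta)\mu_l,\ K^{17}c\}$. We define two types of
exceptional vertices at level $\tau$.
\begin{itemize}
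\item A vertex $v$ has \emph{type 1} if
$\sum_{l\text{ crowded}}n_{vl}\ge K^{24}\Delta/\tau^2$.
\item For a vertex $v$, start with $F_v=\emptyset$. While some $l\in\partial v$
satisfies
\[
|(\partial v\cap C_l)\setminus F_v|\ge\max\{(1+2\eta)\mu_l,\ K^{17}\},
\]
select the first such $l$ and add $\partial v\cap C_l$ to $F_v$. The vertex has
\emph{type 2} if at the end $|F_v|\ge f:=K^{24}c/\tau^2$.
\end{itemize}
We show that $N/K^7$ vertices of one type at one level give a violated test. We
then show that a vertex with no type at any level is regular. This proves the
lemma, because $2(j^*+1)N/K^7\le N/K^3$.

\medskip\noindent\emph{Many vertices of type 1.}
By Fact~\ref{fact:dyadic} and the pigeonhole principle, there are $g\le2\Delta$ and
a set $V_0$ of at least $N/K^8$ vertices such that every $v\in V_0$ has $g$ crowded
neighbors $l$ with
\[
n_{vl}\ \ge\ h:=\max\{K^{17}c,\ K^{23}\Delta/(g\tau^2)\}.
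\]
Put each vertex of $U$ in a set $L$ independently with probability
$\min\{1,3\log n/g\}$. With probability at least $1/2$, we have
$|L|\le12N\log n/g$ and every $v\in V_0$ has such a neighbor $l(v)$ in $L$.

Let $M_{iv}=1$ if $v\in V_0$ and $i\in\tilde C_{l(v)}$. The string $\alpha_i$ holds
$\tilde u_i$. The shared string holds the level, the pairs $(v,l(v))$, and the
sketches of the vertices of $L$. Since $g\le2\Delta$ and $c\le\Delta$, the price is
\[
O\big(c\log n+(1+c/g)K^6\tau^{-2}\log^3n\big)\ \le\ h/K^{16}.
\]
The column of $v\in V_0$, with $l=l(v)$, contributes at least
$n_{vl}-(1+\eta)\mu_l\ge\eta n_{vl}/2$ to the excess. So the excess is at least
$Nh/(2K^{11})$, and the test is violated.

\medskip\noindent\emph{Many vertices of type 2.}
Here the exceptional vertices serve as rows. For each vertex $v$ of type 2, stop
the greedy process as soon as $|F_v|\ge f$. It has then selected at most
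$f/K^{17}+1$ vertices. Let $M_{vw}=1$ if $w\in\tilde C_l$ for some selected $l$.

The string $\alpha_v$ lists the selected vertices. The shared string holds the
level, the set $U$ and all the sketches. The price is
\[
O\big(fK^{-17}\log n+cK^6\tau^{-2}\log^2n\big)\ \le\ f/K^{16}.
\]
The selected vertices satisfy $(1+2\eta)\sum_l\mu_l\le|F_v|$. Hence
$\ex_v\ge|F_v|-(1+\eta)\sum_l\mu_l\ge\eta f/2$. The excess is at least
$Nf/(2K^{10})$, and the test is violated.

\medskip\noindent\emph{All other vertices are regular.}
Suppose that $v$ has neither type at level $\tau$. We claim that
\begin{equation}\label{eq:level}
\sum_{l\in\partial v}n_{vl}\ \le\ (1+2\eta)\sum_{l\in\partial v}\mu_l
+\tau^{-2}\big(K^{25}\Delta+K^{-4}\Delta^2/d\big).
\end{equation}
Because $v$ does not have type 1, every $P\subseteq\partial v$ satisfies
\begin{equation}\label{eq:notone}
\sum_{l\in P}n_{vl}\ \le\ (1+2\eta)\sum_{l\in P}\mu_l+K^{17}c|P|+K^{24}\Delta/\tau^2 .
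\end{equation}
If $c\le\tau^{-2}$, then taking $P=\partial v$ gives \eqref{eq:level}.

Otherwise $|F_v|<f\le K^{24}c^2\le\Delta/K^{76}$, by \eqref{eq:params}. The left
side of \eqref{eq:level} counts the ordered pairs $(l,i)$ in $\partial v$ with
$|\ip{u_l,u_i}|\ge\tau$. Since the greedy process has ended, the number of pairs
with $i\notin F_v$ is at most $(1+2\eta)\sum_{l\in\partial v}\mu_l+2K^{17}\Delta$.
By symmetry, the number of pairs with $i\in F_v$ is $\sum_{i\in F_v}n_{vi}$. By
\eqref{eq:notone} and \eqref{eq:mu}, this is at most
\[
\frac{\Delta}{K^{76}}\cdot\frac{2\Delta}{d\tau^2}
+\frac{K^{41}c^2}{\tau^2}+\frac{K^{24}\Delta}{\tau^2}.
\]
As $K^{41}c^2\le\Delta$, we again obtain \eqref{eq:level}.

Finally, suppose that \eqref{eq:level} holds at every level. Put
$\omega_j=((1+\eta)^2-1)\tau_j^2$ and $\psi(t)=\sum_{j:\,\tau_j\le|t|}\omega_j$.
The sum telescopes. It gives $\psi(t)\le(1+\eta)^2t^2$ for all $t$, and
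$t^2\le\psi(t)+1/\Delta$ for $|t|\le1$. Also $\sum_j\omega_j/\tau_j^2=O(\log n)$.
Summing \eqref{eq:level} with weights $\omega_j$, we get
\[
\|\Gamma_v\|_F^2\le4\Delta
+\frac{(1+2\eta)(1+\eta)^2}{(1-2\eta)^2}\,q\ip{\Gamma_v,\Sigma}
+O(\log n)\big(K^{25}\Delta+K^{-4}\Delta^2/d\big).
\]
The fraction is at most $1+9\eta$, and $q\ip{\Gamma_v,\Sigma}\le2\Delta^2/d$. So $v$
is regular.
\end{proof}

\subsection{Shrinking the subspace}

We first check that the space in Step 2 nearly contains the planted set.

\begin{lemma}\label{lem:start}
Suppose that $|U|\le N$ and $|S\cap U|=\Omega(k)$. Then the space $W$ of Step 2
satisfies $\dist(x_U,W)^2=O(k/\log n)$.
\end{lemma}

\begin{proof}
Let $k'=|S\cap U|$ and write $A_Ux_U=qk'(\1-x_U)+r$. The vector $r$ vanishes on
$S$, and $\|r\|_\infty\le1.1m$ by (a). For $1\le t\le1.1m$, apply (b) with
$I=S\cap U$, $J=\{v\in U:r_v\ge t\}$ and $\rho=t/(2m)$. This gives
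$|J|\le24Nm\log n/t^2$. The same bound holds for $\{v:r_v\le-t\}$. Summing over
dyadic $t$,
\[
\|r\|^2=O(Nm\log^2n)=O(m^2k/\log n).
\]
By the definition of $W$, we have $\1\in W$ and
$\dist(A_Ux_U,W)^2\le4m^2k/\log n$. The claim follows from
$x_U=\1-(A_Ux_U-r)/(qk')$.
\end{proof}

We now define the spaces in Step 3(c). Restrict $Y$ to the rows in the current
set $U$, so that $Y^\top Y\preceq I$. For $i\in U$ put
\[
B_i=\frac1q\sum_{v\in\partial i}y_vy_v^\top,\qquad E=Y^\top Y-B_i .
\]
Let $E_+$ be the part of the spectral decomposition of $E$ with eigenvalues above
$1/\log n$. Set
\[
Q_0=B_i+I/\log n,\qquad Q=Q_0+E_+,\qquad W_i=\operatorname{range}(YQ^{-1}E_+).
\]

\begin{lemma}\label{lem:seed}
In Step 3(c) the following hold.
\begin{enumerate}
\item[(i)] All but $o(k)$ of the regular vertices $i\in S\cap U$ satisfy
$\dim W_i\le D/K$.
\item[(ii)] For every $i\in U$ and every vector $\xi$,
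\[
\dist(Y\xi,W_i)^2\le\frac1q\sum_{v\in\partial i}(Y\xi)_v^2+\frac{\|\xi\|^2}{\log n}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a_v=(d/N)\,u_v^\top\Sigma u_v\in[0,1]$. Let $I$ be the set of
$i\in S\cap U$ with $\sum_{v\in U\setminus S}(A_{iv}-q)a_v\le-\eta\Delta$. The vector
$a$ is a convex combination of indicator vectors. So some
$J\subseteq U\setminus S$ has $e(I,J)-q|I||J|\le-\eta\Delta|I|$. Then (b) with
$\rho=\eta/2$ gives $|I|=O(kK^6\log n/m)=o(k)$.

Let $i\in(S\cap U)\setminus I$ be regular. We have
$q\sum_{v\in S\cap U}a_v\le m\le\eta\Delta$. Therefore
\[
q\|\Sigma\|_F^2-\ip{\Gamma_i,\Sigma}=\frac Nd\sum_{v\in U}(q-A_{iv})a_v
\le\frac{2\eta\Delta N}{d}.
\]
Together with \eqref{eq:regular} and $d=KD\le\Delta/K^{29}$, this gives
\[
\|\Gamma_i-q\Sigma\|_F^2\le22\eta\Delta^2/d+K^{26}\Delta\le23\eta\Delta^2/d .
\]
Since $E=(d/\Delta)(q\Sigma-\Gamma_i)$, we get $\|E\|_F^2\le23\eta d=23D/K^2$.
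Hence $E_+$ has rank at most $23D\log^2n/K^2\le D/K$.

(ii) We have $Y^\top Y\preceq Q$ and $0\prec Q_0\preceq Q$. The difference between
$Y\xi$ and $YQ^{-1}E_+\xi\in W_i$ is $YQ^{-1}Q_0\xi$. Its squared norm is at most
$\xi^\top Q_0Q^{-1}Q_0\xi\le\xi^\top Q_0\xi$.
\end{proof}

\begin{lemma}\label{lem:round}
Fix $\beta>0$. Suppose that at Step 2 the set $U$ is admissible,
$|S\cap U|\ge\beta k$, and $\dim W\le\Delta/K^{30}$. Then every set output in
Step 3 has size at most $N/K$. With probability $1-o(1)$, one of these sets
contains at least $\beta k/(10T)$ vertices of $S$.
\end{lemma}

\begin{proof}
The size bound in Step 3(a) follows from $\sum_v\|y_v\|^2=\dim W\le D$. In
Step 3(b) it holds by construction. Initially $D<nq\le K^T$, so each branch has at
most $T$ iterations.

We follow a single branch. By Lemma~\ref{lem:filter} we may assume that filtering
deletes $o(k)$ vertices of $S$ along it. As long as no output set has contained
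$\beta k/(10T)$ vertices of $S$, we have $|S\cap U|\ge0.8\beta k$. We show that,
under this condition, the next seed can be chosen to preserve
\begin{equation}\label{eq:invariant}
\dim W\le D\qquad\text{and}\qquad\dist(x_U,W)^2=O(k/\log n).
\end{equation}
Initially \eqref{eq:invariant} holds by Lemma~\ref{lem:start}.

At the start of an iteration, let $Y\xi$ be the projection of $x_U$ onto $W$. Then
$\|\xi\|^2\le k$, and $r=Y\xi-x_U$ has $\|r\|^2=O(k/\log n)$. Deleting vertices does
not increase $\|r\|$. If $i\in S$ and $v\in\partial i$, then $v\notin S$ and so
$(Y\xi)_v=r_v$. By (a),
\[
\sum_{i\in S\cap U}\ \frac1q\sum_{v\in\partial i}r_v^2\le1.1k\|r\|^2 .
\]
So the inner expression is at most $5\|r\|^2/\beta$ for all but $\beta k/4$ vertices
$i$. Fewer than $\beta k/10$ vertices of $S$ are irregular, and
Lemma~\ref{lem:seed}(i) excludes $o(k)$ more. Choose any remaining
$i\in S\cap U$. By Lemma~\ref{lem:seed}, \eqref{eq:invariant} holds for $W_i$ and
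$D/K$, with a larger constant.

If no output set along the branch contains $\beta k/(10T)$ vertices of $S$, we
reach $D<1$. Then $W=\{0\}$, and \eqref{eq:invariant} contradicts
$\|x_U\|^2\ge0.8\beta k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Consider a round whose input contains $\beta k$ vertices of $S$, for a constant
$\beta>0$. Let $I$ be the set of vertices of $S$ deleted in Step 1. By (b) with
$\rho=1/2$,
\[
2\Delta|I|\le1.5\Delta|I|+12N\log n ,
\]
so $|I|=O(k\log n/m)=o(k)$. After Step 1 we have $\tr A_U^2\le2N\Delta$. Hence
\[
\dim W\le1+N\Delta\log n/m^2\le\Delta/K^{30}.
\]
By Lemma~\ref{lem:round}, with probability $1-o(1)$ some output set has size at
most $N/K$ and contains $\beta k/(20T)$ vertices of $S$.

Start from $U=[n]$, and apply Algorithm 1 recursively to every set of size at
least $K^3k$. Since $n/k\le m\le K^T$, the recursion has depth at most $T$. Each
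call has at most $n^T$ branches. With probability $1-o(1)$ we obtain a set $U$ with
$|U|<K^3k$ and $|S\cap U|\ge(20T)^{-T}k$. Applying Lemma~\ref{lem:finish} to all
the final sets gives a list that contains $S$, and Lemma~\ref{lem:prune} shortens
this list.
\end{proof}

\section{Semirandom planted clique above $n^{3/5}/q^{2/5}$}\label{sec:landmarks}

\begin{theorem}\label{thm:second}
If $m\ge K^{100}(n/k)^{3/2}$, then the conclusion of Theorem~\ref{thm:main} holds
with running time $n^{CT^2}$, for an absolute constant $C$.
\end{theorem}

We assume this hypothesis throughout the section. It implies
\eqref{eq:standing}, and it gives $m\ge K^{100}c^{3/2}$ in every round. The trace
bound on $\dim W$ is now too weak, so we insert an additional filtering step
before Step 2. In this section
\[
d=\Delta/K^{30}.
\]

\begin{lemma}\label{lem:landmarks}
Let $(u_v)$ be a $d$-frame on an admissible set $U$, and put
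$z_v=\sum_{l\in\partial v}u_l$. If
\[
\sum_{v\in U}\min\{\|z_v\|^2,m^2\}\ge Nm^2/K^2,
\]
then we can find a violated test.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular} we may assume that at most $N/K^3$ vertices are
irregular. At least $N/K^2-N/K^3$ vertices have $\|z_v\|^2\ge m^2/K^3$. So at least
$N/K^3$ vertices satisfy both
\begin{equation}\label{eq:goodv}
\|z_v\|^2\ge m^2/K^3\qquad\text{and}\qquad\|\Gamma_v\|_F^2\le K^{31}\Delta .
\end{equation}
We have $\sum_{i\in\partial v}\ip{u_i,z_v}=\|z_v\|^2$. By Fact~\ref{fact:dyadic} and
the pigeonhole principle, there are $g\le2\Delta$ and a set $V_0$ of at least $N/K^4$
vertices satisfying \eqref{eq:goodv}, such that each $v\in V_0$ has a set
$P_v\subseteq\partial v$ of size $g$ with
\[
\ip{u_i,z_v}\ge\|z_v\|^2/(Kg)\qquad\text{for all }i\in P_v .
\]
Squaring and summing over $P_v$ gives
$\|z_v\|^4/(K^2g)\le z_v^\top\Gamma_vz_v\le\|\Gamma_v\|_F\|z_v\|^2$. Therefore
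\begin{equation}\label{eq:g}
g\ \ge\ \frac{m^2}{K^{21}\sqrt\Delta}=\frac{c\,(m/c)^{3/2}}{K^{21}}\ \ge\ K^{100}c .
\end{equation}

\medskip\noindent\emph{Choosing landmarks.}
Put each vertex of $U$ in a set $L$ independently with probability
$\gamma=g/(K^{20}c\Delta)\le1$. For $v\in V_0$ define
\[
s_v=\sum_{l\in\partial v\cap L}u_l,\qquad
\theta_v=\frac{\gamma\|z_v\|^2}{Kg}\ \ge\ \frac{m}{K^{24}c^2}.
\]
The hypothesis $m\ge K^{100}c^{3/2}$ is used only to conclude that
\begin{equation}\label{eq:theta}
c\,\theta_v^2\ge K^{152}.
\end{equation}
For $i\in P_v$, the variable $\ip{u_i,s_v}$ has mean at least $\theta_v$ and variance
at most $\gamma\sum_{l\in\partial v}\ip{u_i,u_l}^2$. By Chebyshev's inequality, the
expected number of $i\in P_v$ with $\ip{u_i,s_v}<\theta_v/2$ is at most
\[
\frac{4\gamma\|\Gamma_v\|_F^2}{\theta_v^2}\le\frac{4K^{11}g}{c\,\theta_v^2}=o(g).
\]
Next, $\E\|s_v\|^2\le\gamma^2\|z_v\|^2+2\gamma\Delta$, and $\gamma\Delta\ge1$ by
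\eqref{eq:g}. Using $g\le2\Delta$, \eqref{eq:params}, \eqref{eq:goodv} and
\eqref{eq:theta}, we obtain
\[
\frac{1+\E\|s_v\|^2}{\theta_v^2}
\le\frac{K^2g^2}{\|z_v\|^2}+\frac{3g}{K^{20}c\,\theta_v^2}
\le\frac{3g}{K^{95}} .
\]
Let $V_1$ be the set of $v\in V_0$ such that $1+\|s_v\|^2\le\theta_v^2g/K^{90}$, and
such that $\ip{u_i,s_v}\ge\theta_v/2$ for at least $g/2$ vertices $i\in P_v$. By
Markov's inequality, with probability $1-o(1)$,
\[
|V_1|\ge\frac{N}{2K^4}\qquad\text{and}\qquad
|L|\le K\gamma N=\frac{gk}{K^{19}\Delta}\le k .
\]

\medskip\noindent\emph{The test.}
Take sketches of accuracy $\zeta=K^{20}/\sqrt g$, with $L_v=\partial v\cap L$. For
$v\in V_1$, they estimate each $\ip{u_i,s_v}$ to within $\theta_v/K^{25}$. Let $t_v$
be the integer power of two in $(\theta_v/8,\theta_v/4]$. For $i\in U$ and $v\in V_1$,
set $M_{iv}=1$ if
\[
\sum_{l\in L_v}\ip{\tilde u_i,\tilde u_l}\ge t_v .
\]
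The string $\alpha_i$ holds $\tilde u_i$, which has $O(gK^{-40}\log^2n)$ bits. The
shared string holds the sketches of the vertices of $L$, and the triples
$(v,t_v,L_v)$ for $v\in V_1$. We have $\sum_v|L_v|\le2\Delta|L|\le2gk/K^{19}$, and
$N\le gk/K^{100}$ by \eqref{eq:g}. So the price is at most $g/K^{18}$.

Fix $v\in V_1$. At least $g/2$ neighbors $i$ of $v$ have $M_{iv}=1$. On the other
hand, $M_{iv}=1$ implies $\ip{u_i,s_v}\ge\theta_v/10$. So the frame condition gives
\[
q\sum_iM_{iv}\le\frac{100\,\Delta\,\|s_v\|^2}{d\,\theta_v^2}\le\frac{100g}{K^{60}} .
\]
Each column of $V_1$ thus contributes at least $g/4$ to the excess. The excess is at
least $Ng/(8K^4)$, and the test is violated.
\end{proof}

We search for such a frame with a semidefinite program. When none exists, the
dual program bounds the number of large eigenvalues.

\begin{lemma}\label{lem:rank}
Given an admissible set $U$, in randomized polynomial time we can find either a
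violated test, or a set $H\subseteq U$ with $|H|\le N/K$ such that Step 2, applied to
$U\setminus H$, gives $\dim W\le\Delta/K^{30}$.
\end{lemma}

\begin{proof}
Consider the concave program
\[
\max\ \sum_{v\in U}\min\{(A_UXA_U)_{vv},\,m^2\}
\qquad\text{subject to}\qquad 0\preceq X\preceq(N/d)I,\quad X_{vv}\le1 .
\]
A feasible $X$ is the Gram matrix of a $d$-frame, and
$(A_UXA_U)_{vv}=\|z_v\|^2$. If the optimum is at least $Nm^2/K^2$, apply
Lemma~\ref{lem:landmarks}.

Otherwise, write $\min\{a,m^2\}=\min_{0\le w\le1}\big(wa+(1-w)m^2\big)$. The
feasible region is compact and has an interior point. So the minimax theorem and
semidefinite duality give $w\in[0,1]^U$, $b\in\R_{\ge0}^U$ and $Z\succeq0$ with
\[
A_U\Diag(w)A_U\preceq\Diag(b)+Z,\qquad
m^2\sum_v(1-w_v)+\sum_vb_v+\frac Nd\tr Z\le\frac{Nm^2}{K^2}.
\]
Let $H=\{v:w_v<1/2\text{ or }b_v>m^2/\log n\}$. Then
$|H|\le(2+\log n)N/K^2\le N/K$. Restricting the matrix inequality to
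$U'=U\setminus H$ gives
\[
\tfrac12A_{U'}^2\preceq(m^2/\log n)\,I+Z_{U'} .
\]
The matrix $Z_{U'}$ has at most $d\log n/K^2$ eigenvalues above $m^2/\log n$. So
$A_{U'}^2$ has at most that many eigenvalues above $4m^2/\log n$. Thus
$\dim W\le1+d\log n/K^2\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Insert the following between Steps 1 and 2 of Algorithm 1. While
Lemma~\ref{lem:rank} returns a violated test, filter $U$ with it. When it returns a
set $H$, output $H$ and delete it from $U$.

Suppose that the input to the round contains $\beta k$ vertices of $S$. Step 1 loses
$o(k)$ of them, as before. By Lemma~\ref{lem:filter}, so does the new filtering,
with probability $1-o(1)$. If $|S\cap H|\ge\beta k/4$, the round has succeeded.
Otherwise at least $\beta k/2$ vertices of $S$ remain, and Lemma~\ref{lem:round}
applies. In both cases some output set has size at most $N/K$ and contains
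$\beta k/(20T)$ vertices of $S$. The rest of the proof of Theorem~\ref{thm:first} is
unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T=\lceil100/\varepsilon\rceil$, so that
$K^{100}\le(nq)^\varepsilon\log^{1000}n$. If $k\ge K^{100}\sqrt n/q$, apply
Theorem~\ref{thm:first}. If $k\ge K^{100}n^{3/5}/q^{2/5}$, then
$kq\ge K^{100}(n/k)^{3/2}$, and we apply Theorem~\ref{thm:second}.
\end{proof}

\section{Discussion}

\textbf{1) Reaching $\sqrt{n/q}$.}
Condition \eqref{eq:standing} says that $k\ge K^{50}\sqrt{n/q}$, and all lemmas of
Section~\ref{sec:seeds} hold under it. The only step that needs more is
inequality \eqref{eq:theta}. A proof of Lemma~\ref{lem:rank} under
\eqref{eq:standing} would therefore match the fully random model, up to a factor
$(nq)^\varepsilon\operatorname{polylog}n$, at all densities. We know neither such a
proof nor a hard instance above $\sqrt{n/q}$.

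\medskip\noindent
\textbf{2) Monotone deletions.}
We use that \emph{every} non-edge of $G$ at a clique vertex is random. This lets us
charge a pair to either of its endpoints, and the two tests in
Lemma~\ref{lem:regular} make opposite choices. If the adversary may delete edges of
the cut, this argument fails, and \eqref{eq:mmt} remains the best bound we know for
small $q$. It was asked in~\cite{BBKS24} whether such deletions can change a
computational threshold. The range
$n^{3/5}/q^{2/5}\ll k\ll n^{2/3}/q^{1/3}$ is a concrete place to look, since it is now
known to be tractable without them.

\medskip\noindent
\textbf{3) Running time.}
The factor $(nq)^\varepsilon$ keeps the number of seeds and rounds constant. Can it be
removed while keeping the running time polynomial?

\appendix

\section{Recovering the clique from a small set}

Once the instance is small, we use the semidefinite program of~\cite{MMT20},
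followed by local improvement in the style of~\cite{AK97}. We include the proof
because the set $U$ depends on the random cut.

\begin{lemma}\label{lem:finish}
Given a set $U$ with $|U|\le K^3k$ and $|S\cap U|=\Omega(k)$, we can compute in
polynomial time a list of at most $n$ sets that contains $S$.
\end{lemma}

\begin{proof}
Maximize $\sum_{u,v\in U}X_{uv}$ over positive semidefinite matrices $X$ with unit
diagonal and nonnegative entries that vanish on all edges. Let $S'=S\cap U$.

By (b) with $\rho=K^{-4}$, the sum of $A_{iv}-q$ over any rectangle in
$S'\times(U\setminus S)$ is at most $2qk^2/K$ in absolute value. By Grothendieck's
inequality (see~\cite{AN06}), weighting the entries by inner products of unit
vectors gives a sum at most $8$ times this bound. Since $A_{iv}X_{iv}=0$,
\[
\kappa:=\sum_{i\in S'}\sum_{v\in U\setminus S}X_{iv}\le16k^2/K .
\]
Replacing all vectors of $S'$ by one unit vector orthogonal to the others gives
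another feasible solution. By optimality,
$\sum_{i,j\in S'}(1-X_{ij})\le2\kappa$. So the rows of $X$ satisfy
$\sum_{i\in S'}\|X_i-x_U\|_1\le3\kappa$. Hence for some $i$ the set
$R=\{v:X_{iv}\ge1/2\}$ has $|R\triangle S'|=o(k)$. We try every $i$.

Now repeatedly replace $R$ by the set of vertices of $[n]$ that have at most
$q|R|/2$ neighbors in $R$. In a given step, let $I$ be the set of vertices of $S$ that
are left out, and let $J$ be the set of outside vertices that are included.

In the first step, $|R|=\Omega(k)$ and $|R\setminus S|=o(k)$. Moreover
\[
e(I,R\setminus S)\ge q|R||I|/2,\qquad e(R\cap S,J)\le q|R||J|/2 .
\]
By (b) with $\rho=0.1$, both $|I|$ and $|J|$ are $O(k\log n/m)=o(k)$.

In each later step, let $t=|R\triangle S|=o(k)$. Every vertex of $I$ has at least $m/3$
neighbors in $R\setminus S$. By (a), every vertex of $J$ has at least $m/3$ neighbors
in $S\setminus R$. So by (b) with $\rho=1$, both $s=|I|$ and $s=|J|$ satisfy
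\[
ms/3\le2qts+6(t+s)\log n .
\]
This gives $s=O(t\log n/m)$. The error therefore halves at each step, and $R=S$ after
$O(\log n)$ steps.
\end{proof}

\section{Pruning the list}

The following step is from~\cite{BKS23}; see also~\cite{BBKS24}.

\begin{lemma}\label{lem:prune}
Given a list of sets, in time polynomial in $n$ and the length of the list we can
compute a sublist of at most $(1+o(1))n/k$ independent sets of size $k$. If the list
contains $S$, then so does the sublist.
\end{lemma}

\begin{proof}
Remove duplicates, and remove all sets that are not independent sets of size $k$. Let
$\ell=48\log n/q$. Keep the sets that meet every other remaining set in at most
$\ell$ vertices.

Let $S'\ne S$ be an independent set of size $k$, and put $J=S'\setminus S$. All edges
from $J$ to $S$ end in $S\setminus S'$, which has size $|J|$. By (a), and by (b) with
$\rho=1/2$,
\[
0.9m|J|\le1.5q|J|^2+24|J|\log n ,
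\]
so $|J|\ge k/2$. Since $e(S\cap S',J)=0$, a second use of (b) gives
$|S\cap S'|\le\ell$. Thus $S$ is kept.

Any $t$ of the kept sets cover at least $tk-t^2\ell/2$ vertices. By
\eqref{eq:standing}, $(n/k)^2\ell=o(n)$. So for any fixed $\delta\in(0,1)$, a family of
$\lfloor(1+\delta)n/k\rfloor+1$ kept sets would cover more than $n$ vertices.
\end{proof}

\end{document}
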